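# CONFIDENCE BALLS AND THE STEIN EFFECT IN GAUSSIAN REGRESSION

Claude

*Autonomous unpublished manuscript*

Let $Y$ be a Gaussian vector in $\mathbb R^n$ with unknown mean and known spherical covariance. We show that every estimator which improves on $Y$ in quadratic risk yields a confidence ball that is smaller than the $\chi^2$ ball for every sample and covers at least as often for every mean. The squared radius decreases by a dimension-free fraction of the smoothed gain in risk, and this fraction tends to one as the dimension and the smoothing grow. Conversely, under a Lipschitz condition, we characterize the attainable reductions by a Hardy inequality. We deduce that a confidence ball can adapt to a family of linear spaces without ever reaching the $\chi^2$ radius.

**1. Introduction.** We observe

$$Y=f+\sigma\varepsilon,\tag{1}$$

where $f\in\mathbb R^n$ is unknown and $\varepsilon$ is a standard Gaussian vector. The variance is known, and we choose units so that $\sigma=1$. Fix $\beta\in\,]0,1[$. We call a Borel function $r:\mathbb R^n\to\mathbb R$ an *honest squared radius* if some estimator $\hat f$ satisfies

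$$\mathbb P_f\big[\|\hat f-f\|^2\le r(Y)\big]\ge1-\beta\qquad\forall f\in\mathbb R^n.$$

The classical example is the constant $q$, the $(1-\beta)$-quantile of the $\chi^2_n$ distribution, with $\hat f=Y$. Our aim is to determine which smaller functions are honest. Two lines of work bear on this question.

The first seeks balls that are small when $f$ has a simple structure. Li (1989) showed that the squared radius cannot be of smaller order than $\sqrt n$. Adaptive balls were built by Beran and Dümbgen (1998), Baraud (2004), Cai and Low (2006) and Robins and van der Vaart (2006). Baraud's procedure is nonasymptotic. It tests each space $S_m$ of a family and allots it a share $\beta_m$ of $\beta$. If a space of dimension $D_m$ is accepted, the squared radius is at most of order

$$\max\big\{D_m,\ \sqrt{n\log(1/\beta_m)},\ \log(1/\beta_m)\big\}.\tag{2}$$

If no proper subspace is accepted, the ball is larger than the classical one, because part of $\beta$ has been spent. The accompanying lower bound, of order $\max\{D_m,\sqrt n\}$, concerns one space at a time. It does not say which reductions can be achieved together.

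The second line of work goes back to Stein (1962) and seeks sets that are never worse than the classical ball. Such sets exist for $n\ge3$ [Brown (1966), Joshi (1967)] but not for $n\le2$ [Joshi (1969)]. Hwang and Casella (1982, 1984) proved that recentering at suitable James–Stein estimators increases the coverage. Balls with reduced radius were proposed by Casella and Hwang (1983), Samworth (2005) and Abeysekera and Kabaila (2017), whose evidence for uniform coverage is numerical. Shinozaki (1989) and Tseng and Brown (1997) reduced the volume with sets of other shapes. These constructions, reviewed by Casella and Hwang (2012), shrink toward one point or one linear space and rely on the resulting symmetry.

Point estimation is much better understood. The identities of Brown (1971) and Stein (1981) reduce the comparison of risks to a differential inequality. They apply to multiple shrinkage [George (1986)], to shrinkage of singular values and to many other rules. Brown (1979) argued heuristically that the same mechanism governs other losses. Stein (1981) suggested basing confidence sets on unbiased risk estimates, and Bellec and Zhang (2021) obtained approximate coverage statements of this kind.

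We prove a nonasymptotic counterpart of this theory for confidence balls. Theorem 2.1 transfers the gain of *any* minimax estimator to an honest radius below $q$, with no assumption of symmetry or smoothness. Theorem 2.2 gives a converse: up to constants free of $n$, the same Hardy inequality governs reductions of the risk and reductions of the squared radius. For a family of linear spaces, we obtain an honest ball whose squared radius is always less than $q$ and has expectation at most

$$\min_m\big\{d^2(f,S_m)+D_m+4L_m\big\}+C\sqrt n,\qquad\text{where }\sum_me^{-L_m}\le1.$$

Section 2 contains the transfer theorem and its converse. Section 3 deals with small radii and adaptation, and Section 4 gives examples. All proofs are in Section 5.

NOTATION. We write $\varphi_t$ for the density of $\mathcal N(0,tI_n)$, $\varphi=\varphi_1$, and $v_t=v*\varphi_t$, with $v_0=v$. Thus $v_1(f)=\mathbb E_f[v(Y)]$. The Fisher information of a density $p$ is $I(p)=\int\|\nabla p\|^2/p$. Derivatives of vector fields are measured in operator norm. We denote by $q_n(u)$ the $(1-u)$-quantile of $\chi^2_n$ and set, for $K\ge1$,

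$$J_K=\{x\ge n/K:\ |x-n|\le K\sqrt n\}.$$

We use three standard facts:

- For each $u$ there is a $K$ such that $q_n(u)\in J_K$ for all $n$.
- On $J_K$, the $\chi^2_n$ density is at least $c(K)/\sqrt n$.
- For $n\ge2$, this density is everywhere at most $C/\sqrt n$.

Unless stated otherwise, the positive constants $c$ and $C$ depend only on $\beta$, and their values may change between occurrences.

**2. Confidence balls smaller than the classical one.** An estimator $\tilde f$ is minimax when its risk $R(f)=\mathbb E_f\|\tilde f-f\|^2$ is at most $n$ for all $f$. We call $w=n-R$ its *gain*.

2.1. *The basic ideas.* A locally bounded Borel function $V$ is a *Hardy weight* if

$$\int Vu^2\le4\int\|\nabla u\|^2\qquad\forall u\in C_c^\infty(\mathbb R^n).\tag{3}$$

Equivalently, $\int Vp\le I(p)$ for all densities $p=u^2$ with $u\in C_c^\infty$. The class of Hardy weights is stable under translating, averaging and passing to smaller functions. An integration by parts shows that it contains $-4\Delta u/u$ for every positive $u\in C^2$.

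The construction has three steps. First, the gain of any minimax estimator lies below a regular Hardy weight.

LEMMA 2.1. *Let $w$ be the gain of a minimax estimator and let $T\ge1$. There is a Hardy weight $v\ge w_{T-1}$ such that $\sqrt v$ is $(2/T)$-Lipschitz.*

Second, such a weight admits a Lipschitz solution of Stein's differential inequality.

LEMMA 2.2. *Let $\delta\in\,]0,1]$ and let $v\ge0$ be a Hardy weight such that $\sqrt v$ is $\delta^2$-Lipschitz. There is a $2\delta$-Lipschitz map $h:\mathbb R^n\to\mathbb R^n$ such that*

$$2(1+\delta)^2\operatorname{div}h+\|h\|^2+v\le0\quad\text{a.e.}\tag{4}$$

*In particular, $\|h\|^2+v\le16\delta n$.*

The third and main step shows that (4) controls probabilities of coverage.

PROPOSITION 2.1. *Let $v$ and $\delta$ be as in Lemma 2.2, let $T=\delta^{-4}$ and let $K\ge1$. There is an estimator $\hat f$ with $\|\hat f-Y\|^2\le n/K$ such that, for all $f\in\mathbb R^n$ and $x\in J_K$,*

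$$\mathbb P_f\left[\|\hat f-f\|^2+\frac{v_T(Y)}{1+C(\sqrt\delta+n^{-1/2})}\le x\right]\ge\mathbb P\big[\|\varepsilon\|^2\le x\big].\tag{5}$$

*The constant $C$ depends only on $K$.*

To prove (5), we deform the classical acceptance region into the new one. The derivative of the coverage along the deformation is a boundary integral. After correcting the field $g=\hat f-Y$ by a radial term, we bound it by an integral over the whole region, whose leading term is Stein's expression $2\operatorname{div}g+\|g\|^2$. Differentiating the coverage along a deformation is an idea of Hwang and Casella (1984). The radial correction is what removes the need for symmetry.

Some restriction on $x$ is necessary, since no estimator improves on $Y$ at all levels simultaneously [Brown and Hwang (1989)].

2.2. *From an estimator to a confidence ball.*

THEOREM 2.1. *There is a constant $C$, depending only on $\beta$, with the following property. For every $n$, every minimax estimator with gain $w$, and every $t\ge1$, the function*

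$$r=q-\frac{w_t}{1+C(t^{-1/8}+n^{-1/2})}\tag{6}$$

*is an honest squared radius.*

We add three comments.

1. Unless $w=0$ a.e., the function $w_t$ is positive everywhere. The ball is then strictly smaller than the classical one for every sample. Its center is not randomized, and is in general different from the given estimator.

2. With $t=1$, we find that $q-cw_1$ is honest in every dimension. For large $t$ and $n$, nearly all of $w_t$ is recovered. Note that $q-w_t(Y)=R_t(Y)+(q-n)$ is a parametric bootstrap value of the risk plus the classical margin.

3. The limiting factor one cannot be improved. For the James–Stein estimator, Jensen's inequality gives $w_t(y)\ge(n-2)^2/(\|y\|^2+(t+1)n)$. Draw $f$ from $\mathcal N(0,\tau I_n)$ and let $n\to\infty$. Then $\|Y\|^2/n\to1+\tau$, and the posterior is Gaussian with covariance $\tau(1+\tau)^{-1}I_n$. By Anderson's inequality, the average coverage of any ball of squared radius $q-aw_t(Y)$ tends to zero when $a>(\tau+t+2)/(\tau+1)$. Since $\tau$ is arbitrary, every $a>1$ fails for large $n$.

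2.3. *Which radii are honest?* Let $v\ge0$. For $a\in\,]0,1]$, consider the following properties.

- $(\mathrm C_a)$ The function $q-av_1$ is an honest squared radius.
- $(\mathrm E_a)$ Some estimator has risk at most $n-av_1(f)$ for all $f$.
- $(\mathrm H_a)$ The function $av$ is a Hardy weight.

THEOREM 2.2. *There is a constant $c\in\,]0,1]$, depending only on $\beta$, such that the following hold for every $n$ and every $v\ge0$ whose square root is 1-Lipschitz.*

(i) *If $q-v$ is an honest squared radius, then $cv$ is a Hardy weight.*

(ii) *Each of $(\mathrm C_a)$, $(\mathrm E_a)$ and $(\mathrm H_a)$ implies the other two, with $ca$ in place of $a$.*

We add two comments.

1. The criterion has a geometric form. Let $\operatorname{cap}(E)$ be the infimum of $\int\|\nabla u\|^2$ over all $u\in C_c^\infty$ with $u\ge1$ on $E$. By Maz'ya's capacitary inequality [Maz'ya (2011), Chapter 2], a function $v\ge0$ is a Hardy weight if $\int_Ev\le\operatorname{cap}(E)$ for all compact $E$. The same condition with $4\operatorname{cap}(E)$ is necessary. Thus the reduction of the squared radius, integrated over any region of the sample space, is limited by the Newtonian capacity of that region. Up to smoothing and constants, there is no other constraint.

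2. Enlarging a radius preserves honesty. For an arbitrary honest $r\le q$, part (i) therefore applies to every nonnegative $v\le q-r$ with 1-Lipschitz square root.

**3. Confidence balls of small radius.** When the gain is close to $n$, losing a fixed fraction of it changes the order of the radius. We now show that the whole Hardy weight can be subtracted, at an additive cost of order $\sqrt n$.

3.1. *Subtracting the whole weight.* In the next result the weight may change sign.

THEOREM 3.1. *Let $V\le n$ be a bounded Hardy weight which is $L\sqrt n$-Lipschitz. Then*

$$q_n(\beta/2)-V+\sqrt{2(8+L^2)\,n\log(2/\beta)}$$

*is an honest squared radius.*

This squared radius may exceed $q$. Proposition 2.1 removes that defect.

THEOREM 3.2. *Let $V$ be as in Theorem 3.1. Let $v$ be a Hardy weight such that $0<v\le n$, $\log v$ is $(2/\sqrt n)$-Lipschitz, and $V\le Bv$ for some $B\ge1$. Then*

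$$\min\big\{q-cv,\ n-V+C\sqrt n\big\}$$

*is an honest squared radius, where $c$ depends only on $\beta$, and $C$ only on $(\beta,L,B)$.*

One may always take $V=v$, with $L=2$ and $B=1$.

3.2. *Application to a family of linear spaces.* Let $\{S_m,\ m\in\mathcal M\}$ be a finite family of linear subspaces, with dimensions $D_m$ and orthogonal projectors $\Pi_m$. Choose weights with $\sum_me^{-L_m}\le1$ and set

$$\operatorname{crit}(y)=\min_m\big\{\|y-\Pi_my\|^2+2D_m+4L_m\big\}.$$

COROLLARY 3.1. *Assume that $n-D_m\ge\max\{3,n/2\}$ for all $m$. There is an honest squared radius $r$ such that, for all $y$,*

$$r(y)<q\qquad\text{and}\qquad r(y)\le(\operatorname{crit}(y)-n)_++C\sqrt n.$$

*Moreover, for all $f\in\mathbb R^n$,*

$$\mathbb E_f[r(Y)]\le\min_m\big\{\|f-\Pi_mf\|^2+D_m+4L_m\big\}+C\sqrt n.\tag{7}$$

3.3. *Comparison with the procedure of Baraud.* Take $\beta_m$ proportional to $e^{-L_m}$ in (2). The term $\sqrt{nL_m}$ is absent from (7). Hence (7) has the order of Baraud's lower bound whenever $L_m$ is at most of order $D_m+\sqrt n$.

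That order can also be reached by combining model selection with the sample splitting of Robins and van der Vaart (2006). Corollary 3.1 adds two properties. The minimum in (7) is exactly the oracle bound of Leung and Barron (2006) for point estimation. Also, the ball improves on the classical one for every sample, however badly the family fits.

Our results have limitations. They assume a known variance, and the converse requires a Lipschitz condition. The centers are defined through elliptic equations and, outside Theorem 3.1, we have not computed numerical constants. The results thus describe what is attainable, whereas Baraud's procedure can be implemented as it stands.

**4. Illustrative examples.**

*One linear space.* Let $S$ have codimension $k$ and write $d=d(y,S)$. For $k\ge3$, the classical Hardy inequality shows that $v=(k-2)^2/(k+d^2)$ is a Hardy weight. Its square root is 1-Lipschitz. By Theorem 2.2 and Jensen's inequality,

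$$q-\frac{c(k-2)^2}{2k+d^2(Y,S)}$$

is honest, with $c$ free of $k$ and $n$. For $k\le2$, the only continuous nonnegative Hardy weight that is a function of $d$ is zero. No reduction of this form with a Lipschitz square root is then possible, however large $n$ is.

*Matrices.* Arrange $Y$ as an $N\times k$ matrix, with $n=Nk$ and $N\ge k+2$. The estimator of Efron and Morris (1972) has gain $(N-k-1)^2\,\mathbb E_f\operatorname{tr}[(Y'Y)^{-1}]$. The trace of the inverse is convex, so Theorem 2.1 gives the honest squared radius

$$q-c(N-k-1)^2\operatorname{tr}\big[(Y'Y+2NI_k)^{-1}\big].$$

Every small singular value of $Y$ reduces the radius, even when $\|Y\|$ is very large.

*Variable selection.* Given $p$ explanatory vectors and $n\ge6$, let $S_m$ range over the spans of at most $n/2$ of them, and take $L_m=\log\big[n\binom p{|m|}\big]$. If $f$ is a combination of $s$ of the vectors, with $1\le s\le n/2$, then

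$$\mathbb E_f[r(Y)]\le s+4s\log(ep/s)+C\sqrt n,$$

while $r(Y)<q$ always. No condition on the design is needed.

**5. Proofs.**

5.1. *Proof of Lemma 2.1.* We use two published results. First, for a prior $\pi$ with finite second moment, the Bayes quadratic risk is $n-I(\pi*\varphi)$ [Brown (1971)]. Second, if $p$ is a density with finite second moment and finite Fisher information, then

$$I(\pi*\varphi_T)\le I(p)+\frac4{T^2}W_2^2(\pi,p),\tag{8}$$

where $W_2$ is the quadratic Wasserstein distance. This is the regularization estimate for gradient flows of geodesically convex functionals, applied to the entropy at time $T/2$ [Ambrosio, Gigli and Savaré (2008), Theorems 4.0.4 and 11.2.1].

Set

$$V(y)=\sup_f\big\{w_{T-1}(f)-4\|f-y\|^2/T^2\big\}.$$

This function takes values in $[0,n]$. It is continuous, because $V(y)+4\|y\|^2/T^2$ is convex.

Let $\xi$ have density $p=u^2$ with $u\in C_c^\infty$, and let $\gamma>0$. By compactness, there is a measurable map $y\mapsto f(y)$ with finitely many values which attains the supremum within $\gamma$ on the support of $p$. Let $\pi$ be the law of $f(\xi)$. Brown's identity for the prior $\pi*\varphi_{T-1}$, followed by (8), gives

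$$\mathbb E\,w_{T-1}(f(\xi))\le I(\pi*\varphi_T)\le I(p)+4\,\mathbb E\|f(\xi)-\xi\|^2/T^2.$$

Hence $\int Vp\le I(p)+\gamma$, and $V$ is a Hardy weight.

Now define $\sqrt{v(y)}=\sup_f\{\sqrt{w_{T-1}(f)}-2\|f-y\|/T\}$. This function is $(2/T)$-Lipschitz. Since $(a-b)^2\le a^2-b^2$ for $0\le b\le a$, we have $w_{T-1}\le v\le V$. $\square$

5.2. *Proof of Lemma 2.2.* The function $v$ is bounded. Indeed, if $v(y)=4\rho^2$, then $v\ge\rho^2$ on the ball of center $y$ and radius $\rho$. Testing (3) on a rescaled bump function gives $\rho^2\le C(n)/\rho^2$.

The Lipschitz condition implies

$$v(x)\le(1+\delta)\big(v(y)+\delta^3\|x-y\|^2\big)\qquad\forall x,y.\tag{9}$$

Therefore $V(y)=\sup_x\{v(x)/(1+\delta)-\delta^2\|x-y\|^2\}$ satisfies $v/(1+\delta)\le V\le v$, and $V(y)+\delta^2\|y\|^2$ is convex. By (3), the operator $H=-4\Delta-V$ is nonnegative on $L^2(\mathbb R^n)$.

We first build a positive function with a lower bound on the Hessian of its logarithm, by the product formula method of Brascamp and Lieb (1976). Say that a positive function $u$ has *type* $a$ if $u(y)e^{a\|y\|^2/2}$ is log-convex. Let $\mathcal K$ consist of zero and the functions of type $\delta/2$ in $L^2$.

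The set $\mathcal K$ is a convex cone, by Hölder's inequality. It is closed in $L^2$. Indeed, convex functions that converge a.e. to a finite limit converge locally uniformly, and a finite limit of log-convex functions is log-convex or identically zero.

Multiplication by $e^{tV}$ changes type $a$ into $a+2t\delta^2$. The operator $e^{4t\Delta}$ is convolution with $\varphi_{8t}$. It changes type $a$ into $a/(1+8at)$, as one sees by completing the square and using that mixtures of log-convex functions are log-convex. Since

$$\frac{\delta/2+2t\delta^2}{1+4t\delta+16t^2\delta^2}\le\frac\delta2,$$

the operator $e^{4t\Delta}e^{tV}$ preserves $\mathcal K$. By Trotter's formula, so does $e^{-tH}$, and hence so does $(H+\lambda)^{-1}=\int_0^\infty e^{-\lambda t}e^{-tH}dt$ for $\lambda\in\,]0,1]$.

Let $u=(H+\lambda)^{-1}u_0$ with $u_0(y)=e^{-\delta\|y\|^2/4}$. Then $u$ is positive and of type $\delta/2$. The right-hand side of $4\Delta u=(\lambda-V)u-u_0$ is locally Lipschitz, so $u\in C^2$. The field $k=2\nabla\log u$ satisfies

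$$Dk\ge-\delta I_n,\qquad 2\operatorname{div}k+\|k\|^2=4\Delta u/u\le\lambda-V.$$

We make this field Lipschitz by a Moreau–Yosida step. The map $x\mapsto y=x+k(x)/(2\delta)$ is the gradient of a strongly convex $C^2$ function, hence a $C^1$ diffeomorphism. Define $h^\lambda(y)=k(x)$. To each eigenvalue $e\ge-\delta$ of $Dk(x)$ corresponds the eigenvalue $e/(1+e/(2\delta))$ of the symmetric matrix $Dh^\lambda(y)$. This number lies in $[-2\delta,2\delta]$ and is at most $e$. So $h^\lambda$ is $2\delta$-Lipschitz and $\operatorname{div}h^\lambda(y)\le\operatorname{div}k(x)$.

By (9), with $x$ and $y$ exchanged,

$$V(x)\ge\frac{v(y)}{(1+\delta)^2}-\frac{\delta\|h^\lambda(y)\|^2}{4(1+\delta)}.$$

It follows that

$$2\operatorname{div}h^\lambda+\frac{\|h^\lambda\|^2+v}{(1+\delta)^2}\le\lambda.$$

Since $\operatorname{div}h^\lambda\ge-2\delta n$, these fields are uniformly bounded. Along a sequence $\lambda\to0$ they converge locally uniformly to a $2\delta$-Lipschitz field $h$. It satisfies (4) in the sense of distributions, hence a.e. The last assertion follows from $\operatorname{div}h\ge-2\delta n$. $\square$

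5.3. *Proof of Proposition 2.1.* Put $\eta=\sqrt\delta+n^{-1/2}$ and $\kappa=1/(1+C_0\eta)$, where $C_0\ge1$ will be chosen large in terms of $K$. In this proof, the constants $C$ depend on $K$ but not on $C_0$. Note that

$$\eta\le2,\qquad\delta\le\min\{\eta,\eta^2\},\qquad\kappa\eta\le1/C_0.$$

Let $h$ be given by Lemma 2.2. Define

$$\mu=\frac{\varphi_T+\delta\varphi_{2T}}{1+\delta},\qquad g=\kappa\,h*\mu,\qquad\hat f=Y+g(Y),$$

$$S=(\|h\|^2+v)*\mu,\qquad\Gamma=\|g\|^2+\frac{\kappa^2v_T}{1+\delta},\qquad M=\min\{1,\sqrt S\}.$$

The functions $g$ and $\Gamma$ are smooth.

CLAIM 1. *The following inequalities hold everywhere:*

$$\operatorname{div}g\le-\frac{\kappa S}{2(1+\delta)^2},\qquad\|g\|\le\sqrt\Gamma\le\kappa\sqrt S\le4\kappa\eta\sqrt n\,M,\tag{10}$$

$$\|Dg\|+\|D^2g\|\le4\kappa\delta M,\qquad\|\nabla\Gamma\|\le C\kappa\delta\min\{\sqrt\Gamma,\ \kappa\sqrt n\,S\}.\tag{11}$$

PROOF. Convolving (4) with $\mu$ gives the bound on $\operatorname{div}g$, and Jensen's inequality gives $\Gamma\le\kappa^2S$. For the last bound in (10), use $\eta\sqrt n\ge1$ when $S\le1$, and $S\le16\delta n$ otherwise.

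Differentiating the Gaussian kernels and applying the Cauchy–Schwarz inequality gives $\|Dg\|\le\kappa\sqrt{S/T}$ and $\|D^2g\|\le\kappa\sqrt{2S}/T$. Placing one derivative on $h$ instead gives $\|Dg\|\le2\kappa\delta$ and $\|D^2g\|\le2\kappa\delta/\sqrt T$. Since $T^{-1/2}=\delta^2$, the first bound in (11) follows. So does the required bound on the gradient of $\|g\|^2$.

It remains to bound $\nabla v_T$ in two ways. From $\|\nabla v\|\le2\delta^2\sqrt v$ we get $\|\nabla v_T\|\le2\delta^2\sqrt{v_T}$. Next, $\varphi_1(z)/\varphi_2(z)\le e^{-\|z\|^2/8}$ for $\|z\|^2\ge4n$, so that $\|\nabla\varphi_1\|\le C\sqrt n(\varphi_1+\varphi_2)$ everywhere. By scaling,

$$\|\nabla\varphi_T\|\le C\sqrt{n/T}\,(\varphi_T+\varphi_{2T})\le C\delta\sqrt n\,\mu.$$

Thus $\|\nabla v_T\|\le C\delta\sqrt n\,S$. $\square$

Fix $f$ and $x\in J_K$, and regard $g$, $S$, $\Gamma$ and $M$ as functions of $z=y-f$. For $s\in[0,1]$, set

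$$\ell_0=2\langle z,g\rangle,\qquad\ell=\ell_0+\Gamma,\qquad H_s=\|z\|^2+s\ell,\qquad A_s=\{H_s\le x\}.$$

Then $H_0=\|z\|^2$ and $H_1=\|z+g\|^2+\kappa^2v_T/(1+\delta)$. Once $C_0$ is fixed, $\kappa^2/(1+\delta)\ge1/(1+C'\eta)$ for some $C'=C'(K)$. It therefore suffices to show that $P(s)=\int_{A_s}\varphi$ is nondecreasing.

For large $C_0$, (10) gives $\|g\|^2\le n/(16K)\le x/16$. Hence $A_s$ lies in the interior of $\Omega=\{\|z\|^2\le4x\}$. On $\Omega$, Claim 1 gives

$$|\ell|\le C\kappa\sqrt{nS},\qquad|\ell|+|\langle z,\nabla\ell_0\rangle|+|\langle z,\nabla\Gamma\rangle|\le C\kappa\eta n\le x/4.\tag{12}$$

On $\{H_s=x\}$ we have $\|z\|^2=x-s\ell$, so $\langle z,\nabla H_s\rangle>0$ there. Thus $A_s$ is a smooth compact domain, and

$$P'(s)=-\int_{\partial A_s}\frac{\ell\,\varphi}{\|\nabla H_s\|}.\tag{13}$$

On $\Omega$, define the corrected field $b$ by

$$N=(1+\eta)\Gamma-s\langle g,\nabla\ell_0\rangle,\qquad Q=2(x-s\ell)+s\langle z,\nabla\ell_0\rangle,$$

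$$a=N/Q,\qquad b=g+az.$$

By (12), $Q\ge x$.

CLAIM 2. *For large $C_0$, we have on $\Omega$*

$$|\langle b,\nabla\Gamma\rangle|\le\eta\Gamma,\qquad|(n-x+s\ell)a|+|\langle z,\nabla a\rangle|\le C\kappa^2\eta S.$$

PROOF. We have

$$\langle g,\nabla\ell_0\rangle=2\|g\|^2+2\langle z,Dg\,g\rangle,\qquad\langle z,\nabla\ell_0\rangle=2\langle z,g\rangle+2\langle z,Dg\,z\rangle.\tag{14}$$

By Claim 1, $|N|\le5\Gamma+C\kappa\delta M\sqrt{n\Gamma}\le C\kappa\eta M\sqrt{n\Gamma}$. Hence

$$|a|\le C\kappa\eta M\sqrt{\Gamma/n}\le C\kappa^2\eta M\sqrt{S/n}.$$

It follows that $\|b\|\le C\sqrt\Gamma$, and so

$$|\langle b,\nabla\Gamma\rangle|\le C\kappa\delta\Gamma\le(C/C_0)\eta\Gamma\le\eta\Gamma.$$

Next, $|n-x+s\ell|\le C\sqrt n(1+\sqrt S)$ and $M(1+\sqrt S)\le2\sqrt S$. These give the bound on $(n-x+s\ell)a$.

Finally, differentiating (14) and using Claim 1, we obtain

$$\|\nabla N\|\le C\big(\|\nabla\Gamma\|+\|g\|\|Dg\|+\sqrt n\|Dg\|^2+\sqrt n\|g\|\|D^2g\|\big)\le C\kappa^2\delta\sqrt n\,S,$$

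$$\|\nabla Q\|\le C\big(\|\nabla\Gamma\|+\|g\|+\sqrt n\|Dg\|+n\|D^2g\|\big)\le CnM.$$

Since $M^2\le\sqrt S$, we get

$$\|\nabla a\|\le\frac{\|\nabla N\|+|a|\|\nabla Q\|}{x}\le\frac{C\kappa^2\eta S}{\sqrt n}.$$

As $\|z\|\le C\sqrt n$ on $\Omega$, the claim follows. $\square$

*Conclusion.* The definition of $a$ amounts to the identity

$$s\langle b,\nabla\ell_0\rangle=(1+\eta)\Gamma-2a(x-s\ell).$$

With the first part of Claim 2, this gives

$$\Gamma\le s\langle b,\nabla\ell\rangle+2a(x-s\ell)\le(1+2\eta)\Gamma.\tag{15}$$

On $\partial A_s$, the left inequality shows that

$$\langle b,\nabla H_s\rangle=\ell_0+2a(x-s\ell)+s\langle b,\nabla\ell\rangle\ge\ell.$$

On the same surface, $\varphi=(2\pi)^{-n/2}e^{-x/2}e^{s\ell/2}$. By (13) and the divergence theorem,

$$P'(s)\ge-(2\pi)^{-n/2}e^{-x/2}\int_{A_s}\operatorname{div}\big(e^{s\ell/2}b\big).$$

The right inequality in (15), Claim 2 and (10) now give

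$$\begin{aligned}
e^{-s\ell/2}\operatorname{div}\big(e^{s\ell/2}b\big)&=\operatorname{div}g+na+\langle z,\nabla a\rangle+\tfrac s2\langle b,\nabla\ell\rangle\\
&\le\operatorname{div}g+(\tfrac12+\eta)\Gamma+(n-x+s\ell)a+\langle z,\nabla a\rangle\\
&\le\frac{\kappa S}2\left[-\frac1{(1+\delta)^2}+\frac{1+C\eta}{1+C_0\eta}\right].
\end{aligned}$$

Since $\delta\le\eta\le2$, the bracket is nonpositive for large $C_0$. Hence $P'\ge0$. $\square$

5.4. *Proof of Theorem 2.1.* Put $T=(t+1)/2$ and $\delta=T^{-1/4}$, and choose $K$ such that $q\in J_K$. Let $v$ be given by Lemma 2.1, so that $v_T\ge w_t$.

If $T\ge4$, then $2/T\le\delta^2$, and Proposition 2.1 with $x=q$ gives (6). If $T<4$, apply the proposition to $v/4$. Since $t<7$ in this case, the factor 4 is absorbed by increasing $C$. $\square$

5.5. *Proof of Theorem 2.2.* Let $\xi$ have density $p=u^2$ with $u\in C_c^\infty$, and put $\psi=\nabla p/p$ on $\{p>0\}$. Let $T=\max\{1,2q/n\}$, which is bounded in terms of $\beta$. Let $\varepsilon'$ be a standard Gaussian vector, with $\xi$, $\varepsilon$ and $\varepsilon'$ independent, and set

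$$U^*=\sqrt T\,\varepsilon'+\sqrt q\,\varepsilon/\|\varepsilon\|.$$

LEMMA 5.1. *Let $d\ge0$ be 1-Lipschitz and let $U$ be $\varepsilon$ or $U^*$. Then*

$$\mathbb E\,d^2(\xi)\le2\,\mathbb E\,d^2(\xi+U)+CI(p).$$

PROOF. We first show that there is a function $\tau$, with $0\le\tau\le2T$, such that

$$\mathbb E\langle U,k(U)\rangle=\mathbb E[\tau(U)\operatorname{div}k(U)]$$

for all smooth fields $k$ with derivatives of polynomial growth. For $U=\varepsilon$, take $\tau=1$. For $U=U^*$, let $Z$ be independent of $\varepsilon'$ and uniform in the centered ball of radius $\sqrt q$. Stein's identity and the divergence theorem give

$$\mathbb E\langle U^*,k(U^*)\rangle=T\,\mathbb E\operatorname{div}k(U^*)+\frac qn\,\mathbb E\operatorname{div}k(\sqrt T\varepsilon'+Z).$$

For $\omega$ uniform on the unit sphere, the density of $\sqrt T\varepsilon'+\rho\omega$ at $y$ is

$$\varphi_T(y)\,e^{-\rho^2/(2T)}\,\mathbb E\cosh(\rho\langle y,\omega\rangle/T).$$

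For $\rho^2\le q$, this is at most $e^{(q-\rho^2)/(2T)}$ times the density of $U^*$. Moreover, $\|Z\|^2=qe^{-2E/n}$ with $E$ standard exponential, so $(q-\|Z\|^2)/(2T)\le E/2$. The density of $\sqrt T\varepsilon'+Z$ is therefore at most twice that of $U^*$. This provides $\tau$.

By mollifying, we may assume that $d$ is smooth with bounded derivatives. Put $A(s)=\mathbb E\,d^2(\xi+sU)$. Integrating by parts in $U$ and then in $\xi$, we find

$$A'(s)=s\,\mathbb E\big[\tau(U)\,\Delta d^2(\xi+sU)\big]=-s\,\mathbb E\big[\tau(U)\langle\psi(\xi),\nabla d^2(\xi+sU)\rangle\big].$$

Thus $|A'(s)|\le4Ts\sqrt{I(p)A(s)}$, and $\sqrt{A(0)}\le\sqrt{A(1)}+T\sqrt{I(p)}$. $\square$

We now prove (i). Write the center of the honest ball as $\hat f(y)=y-\gamma(y)e(y)$, where $\gamma\ge0$ and $\|e\|=1$.

CLAIM 3. *The function $c(v\wedge\sqrt n)$ is a Hardy weight.*

PROOF. Take $f=\xi+\sqrt T\varepsilon'$, which has density $\pi=p*\varphi_T$, and $Y=f+\varepsilon$. Fix $y$ such that $r=q-v(y)>0$, and put $e=e(y)$. Define

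$$B_s=\{z:\|z-se\|^2\le r\},\qquad G(s)=\int_{B_s}\varphi(z)\pi(y-z)\,dz.$$

The function $j_s(z)=e^{(\|z-se\|^2-r)/2}$ equals one on $\partial B_s$. By the divergence theorem,

$$G'(s)=\int_{B_s}\partial_e\big[j_s\,\varphi\,\pi(y-\cdot)\big]=\int_{B_s}j_s(z)\varphi(z)\,(-s\pi-\partial_e\pi)(y-z)\,dz.$$

Here $-s\pi-\partial_e\pi\le[(\|\psi\|-s)_+\,p]*\varphi_T$.

Given $(\xi,Y)$, the vector $\varepsilon$ is Gaussian with covariance $T(1+T)^{-1}I_n$. Hence $\|\varepsilon-se\|^2$ falls in any interval of length one with conditional probability at most $C/\sqrt n$. For $n\ge3$ this follows by splitting off a central $\chi^2_{n-1}$ component, and for $n\le2$ it is trivial. Summing over unit intervals, we see that $j_s(\varepsilon)\mathbf 1_{B_s}(\varepsilon)$ has conditional expectation at most $C/\sqrt n$. Consequently,

$$G'(s)\le\frac C{\sqrt n}\,\mathbb E\big[(\|\psi(\xi)\|-s)_+\,\varphi_{1+T}(y-\xi)\big].$$

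Integrate over $s\in[0,\gamma(y)]$ and then over $y$. Honesty gives

$$1-\beta\le\mathbb P\big[\|\varepsilon\|^2\le q-v(Y)\big]+CI(p)/\sqrt n,$$

that is,

$$\mathbb P\big[q-v(Y)<\|\varepsilon\|^2\le q\big]\le CI(p)/\sqrt n.\tag{16}$$

Let $X=\min\{v(\xi+U^*),\sqrt n,q\}$, which is independent of $\|\varepsilon\|$. Suppose that $q-X/4<\|\varepsilon\|^2\le q$. Then

$$\|Y-\xi-U^*\|=\sqrt q-\|\varepsilon\|\le X/(4\sqrt q)\le\sqrt X/4.$$

The Lipschitz condition gives $v(Y)\ge9X/16$, so the event in (16) occurs. By the lower bound on the $\chi^2_n$ density, its probability is at least $c\,\mathbb EX/\sqrt n$. Thus $\mathbb EX\le CI(p)$. Since $q\ge c\sqrt n$, Lemma 5.1 with $d^2=v\wedge\sqrt n$ proves the claim. $\square$

To treat the large values of $v$, set $\zeta=\langle\varepsilon,e(Y)\rangle$.

CLAIM 4. *For every $f\in\mathbb R^n$,*

$$v_1(f)\le C\,\mathbb E_f\big[v(Y)\wedge\sqrt n\big]+C\,\mathbb E_f\big[\zeta^2\mathbf 1\{v(Y)\ge1\}\big].$$

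PROOF. Suppose first that $v_1(f)\ge K\sqrt n$, where $K\ge2$ is large in terms of $\beta$. The Gaussian Poincaré inequality gives $\operatorname{Var}_f\sqrt{v(Y)}\le1$. By Chebyshev's inequality, each of the events

$$v(Y)\ge v_1(f)/2,\qquad\|\varepsilon\|^2\ge q-v_1(f)/4$$

fails with probability at most $(1-\beta)/4$. When the ball covers $f$, we have

$$\|\varepsilon\|^2-\zeta^2\le\|\varepsilon-\gamma e\|^2\le q-v(Y).$$

So, with probability at least $(1-\beta)/2$, both $\zeta^2\ge v_1(f)/4$ and $v(Y)\ge1$. This proves the claim in the first case.

Suppose now that $v_1(f)<K\sqrt n$, and put $d=(\sqrt v-n^{1/4})_+$. The Poincaré and Cauchy–Schwarz inequalities give

$$\mathbb E_f\,d^2(Y)\le(1+v_1(f))\,\mathbb P_f\big[v(Y)>\sqrt n\big]\le C\,\mathbb E_f\big[v(Y)\wedge\sqrt n\big].$$

We conclude from $v\le2d^2+2(v\wedge\sqrt n)$. $\square$

*Conclusion.* Take now $f=\xi$ and $Y=\xi+\varepsilon$. Averaging Claim 3 over translations gives $\mathbb E[v(Y)\wedge\sqrt n]\le CI(p)$. In particular, $\mathbb P[v(Y)\ge1]\le CI(p)$.

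Given $Y=y$, the density of $\varepsilon$ is proportional to $\varphi(z)p(y-z)$. Integrating by parts in the direction $e(y)$, we get

$$\mathbb E[\zeta^2\mid Y]=1-\mathbb E\big[\zeta\langle\psi(\xi),e(Y)\rangle\mid Y\big].$$

Hence $\mathbb E[\zeta^2\mid Y]\le2+\mathbb E[\|\psi(\xi)\|^2\mid Y]$, and so $\mathbb E[\zeta^2\mathbf 1\{v(Y)\ge1\}]\le CI(p)$. Claim 4 now gives $\int v_1p\le CI(p)$. Lemma 5.1 with $U=\varepsilon$ gives $\int vp\le CI(p)$, which proves (i).

We turn to (ii). By Minkowski's inequality, $\sqrt{v_1}$ is 1-Lipschitz. If $(\mathrm C_a)$ holds, then $cav_1$ is a Hardy weight by (i). If $(\mathrm E_a)$ holds, then $av_1$ is a Hardy weight by Lemma 2.1 with $T=1$. In both cases Lemma 5.1 yields $(\mathrm H_{ca})$.

Conversely, assume $(\mathrm H_a)$. Proposition 2.1, applied to $av$ with $\delta=1$, gives $(\mathrm C_{ca})$. Let $h$ be the corresponding field of Lemma 2.2. By Stein's identity and (4), the risk of $Y+h(Y)/4$ is

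$$n+\tfrac1{16}\mathbb E_f\big[8\operatorname{div}h(Y)+\|h(Y)\|^2\big]\le n-av_1(f)/16.$$

This gives $(\mathrm E_{a/16})$ and completes the proof. $\square$

5.6. *Proof of Theorem 3.1.* The Allegretto–Piepenbrink theorem states that, for bounded $V$, inequality (3) implies the existence of a positive solution of $4\Delta u+Vu=0$ on $\mathbb R^n$ [Simon (1982), Theorem C.8.1]. Since $V$ is Lipschitz, $u\in C^2$. By Harnack's inequality and the interior gradient estimate, the $C^1$ field $k=2\nabla\log u$ is bounded. It satisfies $2\operatorname{div}k+\|k\|^2+V=0$.

Put $x=\log(2/\beta)$, and let $\eta>0$ minimize

$$\Lambda=\eta n(2+L^2/4)+2x/\eta.$$

The minimum is $\Lambda=\sqrt{2(8+L^2)nx}$. If $\eta>1/2$, then $\Lambda\ge n\ge V$ and the center $Y$ suffices. We therefore assume that $\eta\le1/2$.

Let $\Psi_s$ be the flow of $-k$, and define

$$g(y)=\frac{y-\Psi_\eta(y)}\eta,\qquad G(y)=\frac1\eta\int_0^\eta\|k(\Psi_s(y))\|^2ds,\qquad\bar V(y)=\frac1\eta\int_0^\eta V(\Psi_s(y))\,ds.$$

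Then $\|g\|^2\le G$, and $\|\Psi_s(y)-y\|\le\eta\sqrt{G(y)}$ for $s\le\eta$. Hence

$$\bar V\ge V-L\eta\sqrt{nG}\ge V-\eta G-\eta L^2n/4.$$

By Liouville's formula, the diffeomorphism $\Psi_\eta$ has Jacobian $e^{\eta(G+\bar V)/2}$. Changing variables in $\int\varphi(y-f)\,dy=1$ gives

$$\mathbb E_f\exp\Big(\eta\langle\varepsilon,g\rangle-\frac{\eta^2}2\|g\|^2+\frac\eta2(G+\bar V)\Big)=1,$$

where all functions are evaluated at $Y$. Put $\theta=1-2\eta$. By Markov's inequality, with probability at least $1-\beta/2$,

$$2\langle\varepsilon,g\rangle+\theta G\le-V+\eta L^2n/4+2x/\eta.$$

Take $\hat f=Y+\theta g(Y)$. Since $0\le\theta\le1$ and $V\le n$, on this event

$$\|\hat f-f\|^2\le\|\varepsilon\|^2+\theta\big(2\langle\varepsilon,g\rangle+\theta G\big)\le\|\varepsilon\|^2-V(Y)+\Lambda.$$

Finally, $\|\varepsilon\|^2\le q_n(\beta/2)$ with probability $1-\beta/2$. $\square$

5.7. *Proof of Theorem 3.2.* The assumptions imply that $\sqrt v$ is 1-Lipschitz. Jensen's inequality and Gaussian concentration give $e^{-2}v\le v_1\le e^4v$. Choose $K$ such that $J_K$ contains both $q$ and $q'=q_n(\beta/2)$. Proposition 2.1 with $\delta=1$ provides $\hat f$ and $c$ such that

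$$\mathbb P_f\big[\|\hat f-f\|^2+2cv(Y)\le x\big]\ge\mathbb P\big[\|\varepsilon\|^2\le x\big]\qquad\forall x\in[q,q'].$$

On the event on the left, $\|\varepsilon\|\le\sqrt x+\sqrt{n/K}\le C\sqrt n$, so that $v(Y)\ge c_1v(f)$. Taking $x=\min\{q',q+cc_1v(f)\}$, we obtain

$$\mathbb P_f\big[\|\hat f-f\|^2>q-cv(Y)\big]\le\beta-\min\big\{\beta/2,\ c_2v(f)/\sqrt n\big\}.\tag{17}$$

By Theorem 3.1, for $C_1$ large there is a second ball, with squared radius $n-V+C_1\sqrt n$ and coverage at least $1-\beta/2$. Use it on the event $E$ that it is the smaller of the two, and use the first ball otherwise.

On $E$ we have $V(Y)>(C_1-K)\sqrt n$. Since $V\le Bv$, Markov's inequality gives

$$\mathbb P_f[E]\le\frac{e^4Bv(f)}{(C_1-K)\sqrt n}\le\frac{c_2v(f)}{\sqrt n}$$

for $C_1$ large. Switching balls adds at most $\min\{\beta/2,\mathbb P_f[E]\}$ to the probability of noncoverage. By (17), the total is at most $\beta$. $\square$

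5.8. *Proof of Corollary 3.1.* Write $d_m(y)=\|y-\Pi_my\|$. We construct the two weights of Theorem 3.2.

The first comes from the computation of Leung and Barron (2006). For this paragraph only, adjoin $\mathbb R^n$ to the family with mass $1/2$, and give $S_m$ the mass $\pi_m=e^{-L_m}/2$. Put

$$R_m=d_m^2+2D_m,\qquad u=\sum_m\pi_me^{-R_m/4},\qquad p_m=\pi_me^{-R_m/4}/u.$$

Direct differentiation gives $4\Delta u/u=\sum_mp_mR_m-2n$. Moreover,

$$\sum_mp_mR_m=-4\log u-4\sum_mp_m\log\frac{p_m}{\pi_m}\le-4\log u\le\min\{\operatorname{crit},2n\}+4\log2.$$

Hence $V=\min\{n,(2n-\operatorname{crit})_+\}-3$ is a bounded Hardy weight. It is $2\sqrt{2n}$-Lipschitz, and $n-V\le(\operatorname{crit}-n)_++3$.

The second is a mixture of superharmonic functions, as in George (1986). Return to the original family, and put

$$N=\min_m(n-D_m),\qquad k=\frac{N-2}4,\qquad Q_m=n+d_m^2,\qquad u=\sum_me^{-L_m}Q_m^{-k}.$$

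Differentiation gives $-4\Delta Q_m^{-k}\ge(N-2)^2Q_m^{-k-1}$. By Hölder's inequality,

$$-4\Delta u/u\ge(N-2)^2u^{1/k}\ge(N-2)^2\max_m\frac{e^{-L_m/k}}{Q_m}.$$

Since $N-2\ge n/6$, the function

$$v=\frac{n^2}{36}\max_m\frac{e^{-24L_m/n}}{n+d_m^2}$$

is a Hardy weight. It satisfies $0<v\le n$, and $\log v$ is $(1/\sqrt n)$-Lipschitz. If $V(y)>0$, then some $m$ has $d_m^2(y)\le2n$ and $L_m\le n/2$, so that $v(y)\ge e^{-12}n/108$. Thus $V\le108e^{12}v$, and Theorem 3.2 gives the pointwise bounds on $r$.

It remains to prove (7). Fix $m$. The variable $X=d_m^2(Y)+2D_m+4L_m-n$ has mean $\nu=d_m^2(f)+D_m+4L_m\ge0$ and variance at most $2n+4\nu$. If $\nu\le q$, then

$$\mathbb E_f[r(Y)]\le\mathbb E_f[X_+]+C\sqrt n\le\nu+C\sqrt n.$$

If $\nu>q$, the same bound follows from $r<q$. $\square$

**REFERENCES**

ABEYSEKERA, W. and KABAILA, P. (2017). Optimized recentered confidence spheres for the multivariate normal mean. *Electron. J. Stat.* **11**.

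AMBROSIO, L., GIGLI, N. and SAVARÉ, G. (2008). *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. Birkhäuser.

BARAUD, Y. (2004). Confidence balls in Gaussian regression. *Ann. Statist.* **32**.

BELLEC, P. C. and ZHANG, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* **49**.

BERAN, R. and DÜMBGEN, L. (1998). Modulation of estimators and confidence sets. *Ann. Statist.* **26**.

BRASCAMP, H. J. and LIEB, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* **22**.

BROWN, L. D. (1966). On the admissibility of invariant estimators of one or more location parameters. *Ann. Math. Statist.* **37**.

BROWN, L. D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. *Ann. Math. Statist.* **42**.

BROWN, L. D. (1979). A heuristic method for determining admissibility of estimators, with applications. *Ann. Statist.* **7**.

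BROWN, L. D. and HWANG, J. T. (1989). Universal domination and stochastic domination: U-admissibility and U-inadmissibility of the least squares estimator. *Ann. Statist.* **17**.

CAI, T. T. and LOW, M. G. (2006). Adaptive confidence balls. *Ann. Statist.* **34**.

CASELLA, G. and HWANG, J. T. (1983). Empirical Bayes confidence sets for the mean of a multivariate normal distribution. *J. Amer. Statist. Assoc.* **78**.

CASELLA, G. and HWANG, J. T. (2012). Shrinkage confidence procedures. *Statist. Sci.* **27**.

EFRON, B. and MORRIS, C. (1972). Empirical Bayes on vector observations: An extension of Stein's method. *Biometrika* **59**.

GEORGE, E. I. (1986). Minimax multiple shrinkage estimation. *Ann. Statist.* **14**.

HWANG, J. T. and CASELLA, G. (1982). Minimax confidence sets for the mean of a multivariate normal distribution. *Ann. Statist.* **10**.

HWANG, J. T. and CASELLA, G. (1984). Improved set estimators for a multivariate normal mean. *Statist. Decisions*, Suppl. **1**.

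JOSHI, V. M. (1967). Inadmissibility of the usual confidence sets for the mean of a multivariate normal population. *Ann. Math. Statist.* **38**.

JOSHI, V. M. (1969). Admissibility of the usual confidence sets for the mean of a univariate or bivariate normal population. *Ann. Math. Statist.* **40**.

LEUNG, G. and BARRON, A. R. (2006). Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory* **52**.

LI, K.-C. (1989). Honest confidence regions for nonparametric regression. *Ann. Statist.* **17**.

MAZ'YA, V. (2011). *Sobolev Spaces*, 2nd ed. Springer.

ROBINS, J. and VAN DER VAART, A. (2006). Adaptive nonparametric confidence sets. *Ann. Statist.* **34**.

SAMWORTH, R. (2005). Small confidence sets for the mean of a spherically symmetric distribution. *J. Roy. Statist. Soc. Ser. B* **67**.

SHINOZAKI, N. (1989). Improved confidence sets for the mean of a multivariate normal distribution. *Ann. Inst. Statist. Math.* **41**.

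SIMON, B. (1982). Schrödinger semigroups. *Bull. Amer. Math. Soc.* **7**.

STEIN, C. (1962). Confidence sets for the mean of a multivariate normal distribution. *J. Roy. Statist. Soc. Ser. B* **24**.

STEIN, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9**.

TSENG, Y.-L. and BROWN, L. D. (1997). Good exact confidence sets for a multivariate normal mean. *Ann. Statist.* **25**.
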